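\documentclass[12pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Down}{\mathrm{Down}}
\newcommand{\EF}{\mathcal{F}}
\newcommand{\EH}{\mathcal{H}}
\newcommand{\EX}{\mathcal{X}}
\newcommand{\hv}{\hat v}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Value of a Spare Message: Deviation-Based Learning with Many Arms and General Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
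A recommender has information that her users lack, and the users know payoffs that she does not. She sends each user one of $M$ messages and learns only from which of $K$ arms he picks. We determine the tradeoff between communication and welfare for arbitrary payoff classes. Suppose that the choices of fully informed users can be predicted with at most $D$ mistakes. Then the worst-case optimal regret over an unlimited horizon is $\Theta(KD/\log(M/K))$, for $M$ ranging from $K+1$ to an exponential in $K$. With $M=K$, the optimal regret over $T$ users is $\sqrt{KTD}$, up to a factor of order $\sqrt{\log K}$. One spare message also bounds the regret for every Lipschitz parametric class and for sufficiently small nonparametric classes. The key step turns an arbitrary predictor of choices into a payoff estimate by means of the Saks--Yu theorem.
\end{abstract}

{\small\textbf{JEL Codes:} C44, D82, D83}

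\section{Introduction}

A navigation app knows which roads are congested right now, and a local driver knows which roads are unsafe. Neither can find the best route alone. The app can pass on only a little of what it knows, because the driver will not read a full traffic report. To decide what is worth saying, it must learn what the driver knows, and often its only evidence is the route he takes.

\citet{KN} formalized this problem as \emph{deviation-based learning}. In their model, a recommender (she) faces a sequence of users (he), there are two arms, and payoffs are linear in one unknown scalar. If she always names the arm that she thinks is better, users soon obey, learning stops, and regret is almost linear in the number $T$ of users. A binary policy that explores first has regret $O(\log T)$. With a third message, which says that she is on the fence, regret is bounded. They suggest that slightly enriching the message space is valuable in general, and they leave multi-dimensional, nonlinear and nonparametric payoffs open. They give no lower bound that covers all policies with two messages.

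This paper determines the tradeoff for any number $K$ of arms. Contexts are arbitrary, the recommender's information has an arbitrary density, and the unknown payoff function belongs to an arbitrary class. We measure the class by the number $D$ of mistakes needed to learn to predict the choices of \emph{fully informed} users. For a finite class $\EF$, we have $D\le\log_2|\EF|$. We measure a message space of size $M$ by its number of \emph{spare bits},
\[
\tau:=\log_2(M/K),
\]
which is what remains after naming an arm. Our main result (Corollary~\ref{cor:law}) is that, for $K<M\le K(3/2)^{K-1}$,
\[
\text{worst-case optimal regret over an unlimited horizon}\;=\;\Theta\!\left(\frac{KD}{\tau}\right),
\]
with universal constants. One spare message thus gives regret $\Theta(K^2D)$, and one spare bit gives $\Theta(KD)$. Without a spare message, the optimal regret is $\sqrt{KTD}$, up to a factor of order $\sqrt{\log K}$. The first spare message can therefore replace a polynomial loss by a constant one, however cleverly the other $K$ messages are used. With fewer than $K$ messages, regret is linear.

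The main difficulty does not arise with two arms. A user responds to the \emph{average} of the states in which a message is sent. A deviation is thus informative if the recommender expected obedience at that average. She can ensure this by deriving both her recommendations and her expectations from one estimate of the payoffs. But good predictors of choices, such as a vote among the surviving hypotheses, need not agree with any estimate. Their pairwise rankings can even cycle.

We resolve this with a dichotomy. Suppose that the predictor's answers to two sufficiently frequent messages are incompatible with rational choice. Then one of them is wrong whatever the payoffs are, and sending these messages teaches the recommender enough to cover their cost. Otherwise, the predictor is weakly monotone on the posterior means of all frequent messages. These means form a convex set. A theorem of \citet{SY} from mechanism design then supplies one payoff vector that explains all of the predictions. The recommender uses it as her estimate and spends the spare messages on random comparisons between arms.

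Continuous classes typically have $D=\infty$, and we treat them through their metric entropy. One spare message gives regret $O(K^4d\log K)$ for a Lipschitz class with $d$ parameters, at every horizon. For nonparametric classes, it gives the optimal exponent of $T$. When $K<M\le2K$, a second policy recovers the optimal dependence on $K$ and $M$, up to logarithmic factors.

Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:upper} constructs the main policy, and Section~\ref{sec:lower} shows that it is optimal. Section~\ref{sec:cont} treats continuous classes. Section~\ref{sec:end} concludes. Proofs are in the appendix.

\section{Related Literature}\label{sec:lit}

\paragraph*{Information Design}
The model and the idea of an on-the-fence message are due to \citet{KN}, whose paper is the closest to ours. As in \citet{KG}, the sender commits to a signal. \citet{DKQ} limit the number of messages when payoffs are known. \citet{FTX} study a self-interested platform that learns the preferences of users with two actions. There, extra messages do not improve the dependence of regret on $T$. Our recommender is benevolent, and they do.

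\paragraph*{Learning from Observed Choices}
In online inverse optimization \citep{BFL,Goll}, the learner sees the choice of a fully informed expert in every round. Recent work gives horizon-independent regret for general classes \citep{Dew} and the optimal order $\sqrt d$ for linear ones \citep{Sak}. These results do not apply directly here, since our users know only what they are told, and an informative choice has to be provoked. We borrow two ideas for Theorem~\ref{thm:entropy}. One is to keep nets of hypotheses at all scales \citep{LPS,Dew}. The other is to raise the weight of hypotheses under which the learner has just erred \citep{Joshi,Dew}.

\paragraph*{Mistake Bounds}
The parameter $D$ is the dimension of \citet{Lit}, in the multiclass form of \citet{DSBS}. Our rate for $M=K$ has the same origin as the $\sqrt T$ rate in apple tasting, where feedback is available only after a costly action \citep{HLL,RSRT}. Our lower bound uses the device, familiar from that problem, of hiding one exception among many contexts.

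\section{Model}\label{sec:model}

\subsection{Environment}

There are $K\ge2$ arms and $M$ messages. An \emph{environment} consists of a set $\EX$ of contexts, a distribution $\nu_x$ on $[0,1]^K$ for each $x\in\EX$, and a class $\EF$ of functions $f:\EX\to[0,1]^K$. Each $\nu_x$ has a density, which need not be bounded. The environment is common knowledge. The true function $f\in\EF$ is known to the users only.

User $t\in[T]$ arrives with a public context $x_t$. The sequence of contexts is arbitrary and is not announced in advance. His payoff from arm $a$ is
\[
r_t(a)=f_a(x_t)+z_{t,a},
\]
where the \emph{state} $z_t\sim\nu_{x_t}$ is drawn independently across rounds and is seen only by the recommender. Before seeing it, she announces a \emph{signal}, which is a possibly random map from states to $[M]$. She may draw the signal itself from a lottery. The user sees the signal and the message, and computes the posterior mean $y_t$ of $z_t$. He picks an arm $b_t$ that maximizes $f_a(x_t)+y_{t,a}$, breaking ties by the lowest index. The recommender observes $b_t$ but no payoff. A \emph{policy} chooses each signal as a function of her observations.\footnote{Our policies use the past only through contexts, signals, messages and choices. Their random thresholds can be rounded to fine grids at an arbitrarily small cost in regret. There are then countably many relevant histories, so we ignore questions of measurability.}

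\subsection{Regret}

We compare users' payoffs with the first best:
\[
\reg(t):=\max_a r_t(a)-r_t(b_t)\in[0,2],\qquad \Reg(T):=\sum_{t=1}^T\reg(t).
\]
Fix a round, and write $\nu=\nu_{x_t}$ and $v=f(x_t)$. An \emph{estimate} $\hv\in\Real^K$ defines the \emph{straightforward recommendation} $\sigma(z):=\arg\max_a(\hv_a+z_a)$. We call $\{z:\sigma(z)=a\}$ the \emph{cell} of arm $a$. The regret from obeying is
\[
u(z):=\max_b\,(v_b+z_b)-(v_{\sigma(z)}+z_{\sigma(z)}),\qquad U:=\int u\,d\nu .
\]
If every message is sent within a single cell, the user can always obey. His expected regret is then at most $U$.

\subsection{Mistake Bound}

Consider an easier problem in which communication plays no role. A deterministic \emph{predictor} is repeatedly shown a pair $(x,y)\in\EX\times[0,1]^K$. It guesses the choice of a user with payoffs $f(x)+y$, and then sees that choice. The \emph{mistake bound} of $\EF$ is the smallest $D$ such that some predictor errs at most $D$ times, for every $f\in\EF$ and every sequence of pairs. For a finite class, a plurality vote among the surviving hypotheses gives $D\le\log_2|\EF|$.

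For an integer $D\ge1$, let $R^*(K,M,D,T)$ be the supremum, over environments with mistake bound at most $D$, of
\[
\inf_{\text{policy}}\ \sup_{f\in\EF,\ x_1,\dots,x_T}\Ex[\Reg(T)].
\]
The letters $c$ and $C$ in bounds denote positive universal constants.

\section{Conflict-and-Test Policy}\label{sec:upper}

\subsection{Policy}

Let $m:=M-K\ge1$. We assume $\tau\le K$, which can be arranged by discarding messages. The recommender runs a predictor with mistake bound $D$, and feeds it $(x_t,y_t)$ and $b_t$ after each round. In round $t$, let $h(y)$ be the guess it would make on input $(x_t,y)$, and let $\eta:=2^{-t}$. Say that $h$ is \emph{wrong at} $y$ if $h(y)$ does not maximize $v_a+y_a$.

A \emph{piece} of a measure $\nu'\le\nu$ is a nonzero measure $\rho\le\nu'$. Let $y(\rho)$ be its normalized mean. Pieces whose sum is at most $\nu$ can serve as messages: send $\rho$ with probability $(d\rho/d\nu)(z)$. The posterior mean after this message is $y(\rho)$.

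A \emph{conflict of level $\lambda$} in $\nu'$ is a pair of possibly overlapping pieces of $\nu'$, each of mass $\lambda$, whose means $y$ and $y'$ satisfy
\begin{equation}\label{eq:conflict}
y_{h(y)}-y_{h(y')}<y'_{h(y)}-y'_{h(y')}.
\end{equation}
Whatever $v$ is, $h$ is then wrong at $y$ or at $y'$. Otherwise, adding the two optimality inequalities would contradict \eqref{eq:conflict}.

\paragraph*{Step 1: Collect Conflicts}
For a given $\lambda$, start from $\nu'=\nu$. While $\nu'$ contains a conflict $(\rho,\rho')$ of level $\lambda$ and fewer than $m$ have been recorded, record it and subtract $\max\{\rho,\rho'\}$ from $\nu'$. Call $\lambda$ \emph{saturated} if $m$ conflicts are recorded. Level $1$ is not saturated, since $\nu$ is the only piece of mass $1$.

Starting from $\lambda=1$, halve $\lambda$ until either $\lambda/2$ is saturated or $\lambda\le\eta\tau/(13Km)$. The final $\lambda$ is not saturated. Hence its remainder $\nu'$ has no conflict of level $\lambda$, and $\nu-\nu'$ has mass at most $2m\lambda$.

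\paragraph*{Step 2: Form an Estimate}
Take $\hv$ from the following lemma, and let $\sigma$ be its straightforward recommendation.

\begin{lem}[Consistent Estimate]\label{lem:estimate}
If $\nu'$ has no conflict of level $\lambda$, there is an estimate $\hv$ with the following property. For every arm $a$ and every piece $\rho$ of $\nu'$ that lies in the cell of $a$ and has mass at least $\lambda$, we have $h(y(\rho))=a$.
\end{lem}

\paragraph*{Step 3: Draw Tests}
A \emph{test} is a pair $(b,s)$ drawn uniformly from $[K]\times[-1,1]$. A state in the cell of $a$ \emph{passes} it if $z_b-z_a>s$. If $m<K$, choose $m$ cells uniformly at random and give each one test. If $m\ge K$, give every cell $\lfloor\tau\rfloor$ independent tests.

For each cell and each nonempty set of its tests, restrict $\nu'$ to the states of the cell that pass exactly those tests. The resulting pieces are the \emph{test messages}. There are at most $m$ of them, because $K(2^{\lfloor\tau\rfloor}-1)\le M-K$.

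\paragraph*{Step 4: Announce a Signal}
The signal has at most $m$ \emph{special messages}. If $\lambda/2$ is not saturated, they are the test messages. If it is saturated, they are:
\begin{itemize}
\item with probability $1/2$, the test messages;
\item with probability $1/4$, the first members of the $m$ conflicts of level $\lambda/2$;
\item with probability $1/4$, the second members of those conflicts.
\end{itemize}
Whenever no special message is sent, the recommender sends $\sigma(z)$.

\subsection{Success}

\begin{thm}[Regret Bound with Spare Messages]\label{thm:upper}
Let $0<\tau\le K$. In every environment with mistake bound at most $D$, the conflict-and-test policy satisfies
\[
\Ex[\Reg(T)]\le 105\,\frac{KD}{\tau}\qquad\text{for all }T.
\]
\end{thm}

The theorem follows from a statement about a single round, which holds for an arbitrary function $h$.

\begin{lem}[Regret Is Paid for by Mistakes]\label{lem:round}
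Let $e$ be the probability that a special message is sent and $h$ is wrong at its mean. For every $v\in[0,1]^K$, both $U$ and the user's expected regret are at most $104\,Ke/\tau+\eta$.
\end{lem}

The intuition is as follows. In a state where obeying costs $u(z)$, a random test has probability at least $u(z)/(2K)$ of certifying that another arm is better. The certificate is a linear inequality, so it survives averaging over a message. Lemma~\ref{lem:estimate} says that the predictor expects obedience, so the predictor is wrong. This argument fails for messages of mass below $\lambda$ and for the mass removed in Step~1. These have total mass $O(m\lambda)$, which is the rate at which the conflicts of level $\lambda/2$ force mistakes.

\begin{remark}[Nonexperts]
Suppose that $\EF$ is finite and that up to $B$ unidentified users choose arbitrarily. Use the weighted majority predictor \citep{LW}, which makes $O(\log|\EF|+B)$ mistakes on the observed choices. It is wrong about the true payoffs at most $B$ more times, and each nonexpert loses at most $2$. Summing Lemma~\ref{lem:round} gives regret $O(K(1+\log|\EF|+B)/\tau)$. The recommender thus does not need to know who the experts are.
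\end{remark}

\subsection{No Spare Message}

When $M=K$, the recommender runs Steps 1--4 as if $m=K-1$. With probability $\gamma$, she keeps the special messages and merges all the others into one. Otherwise, she just sends $\sigma(z)$.

\begin{thm}[Regret Bound with $K$ Messages]\label{thm:nospare}
With $\gamma=\min\{1,\sqrt{104KD/T}\}$, this policy satisfies $\Ex[\Reg(T)]\le42\sqrt{KTD}$.
\end{thm}

\section{Limits of All Policies}\label{sec:lower}

We read $KD/\tau$ as $+\infty$ when $M=K$.

\begin{thm}[Lower Bound]\label{thm:lower}
If $K\le M\le K(3/2)^{K-1}$, then
\[
R^*(K,M,D,T)\ge c\,\min\left\{T,\ \sqrt{\frac{KTD}{\ln K}},\ \frac{KD}{\tau}\right\}.
\]
This holds even with i.i.d.\ contexts and a state distribution that does not depend on the context.
\end{thm}

The range includes $M=K+1$ for every $K\ge2$. Combining the last three theorems gives our main result.

\begin{cor}[Communication--Regret Tradeoff]\label{cor:law}
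For all $K\ge2$ and $D\ge1$,
\[
\sup_T R^*(K,M,D,T)=\Theta\!\left(\frac{KD}{\log_2(M/K)}\right)\qquad\text{if }K<M\le K(3/2)^{K-1}.
\]
At every finite horizon, and also for $M=K$, the value $R^*$ equals $\min\{T,\sqrt{KTD},KD/\tau\}$ up to a factor $O(\sqrt{\ln K})$.
\end{cor}

We now describe the hard state distribution. Draw an arm $A$ uniformly, fair bits $\omega_1,\dots,\omega_K$, and $\xi$ uniformly from $[0,1]^K$, all independently. Set
\begin{equation}\label{eq:hard}
100\,z_b=\xi_b+\begin{cases}
99&\text{if }b=A,\\
97&\text{if }b\ne A,\ \omega_b=1,\\
87&\text{if }b\ne A,\ \omega_b=0,\ b=K,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
A user of \emph{type $0$} has $v=0$, and his best arm is $A$. A user of \emph{type $b\in[K]$} has $v_b=0.04$ and $v_a=0$ for $a\neq b$. His best arm is $b$ if $\omega_b=1$, and $A$ otherwise. For each type, a wrong choice costs at least $1/100$. If $M<K$, type $0$ chooses wrongly with probability at least $1-M/K$, so regret is linear even when payoffs are known.

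Given a signal, let $p_b$ be the probability that type $b\in\{0,\dots,K\}$ chooses wrongly. Let $N$ be the expected number of types that respond to the message differently from type $0$.

\begin{lem}[Limits of One Signal]\label{lem:signal}
There are universal constants $c_0,C_1>0$ such that, for $K\le M\le K(3/2)^{K-1}$, every signal satisfies
\[
\text{(i)}\quad p_0+\frac1K\sum_{b=1}^Kp_b\ge c_0,\qquad\qquad
\text{(ii)}\quad N\le C_1(\tau+p_0\ln K).
\]
\end{lem}

Part (i) says that no signal serves all types well. Part (ii) explains why spare bits are the right unit. Arm $K$ is always a decent fallback, so type $b$ generally reveals himself only if the message carries information about $\omega_b$. Serving type $0$ uses $\log_2K$ bits to convey $A$. This leaves $\tau$ bits for the $\omega_b$, enough to check $O(\tau)$ of the $K$ types per round. The proof of Theorem~\ref{thm:lower} hides up to $D$ users' types among many contexts, so that checking more types at the expense of type $0$ is too costly.

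\section{Continuous Payoff Classes}\label{sec:cont}

Let $\EH(\eps)$ be the logarithm of the size of a smallest $\eps$-net of $\EF$ in the norm $\sup_{x,a}|f_a(x)|$. We assume that it is finite for every $\eps>0$, and we take net elements to be $[0,1]^K$-valued.

\subsection{Policy}

Given an estimate $\hv$, define
\[
\Delta_{ab}:=(v_b-v_a)-(\hv_b-\hv_a),\qquad \gap_{ab}(z):=(\hv_a+z_a)-(\hv_b+z_b).
\]
On the cell of $a$, we have $\gap_{ab}\ge0$, and switching from $a$ to $b$ gains $\Delta_{ab}-\gap_{ab}(z)$. If a message lies in that cell and the user picks $b\ne a$, then $\Delta_{ab}\ge0$. We call this a \emph{deviation of size} $\Delta_{ab}$.

Let $\eps_j:=2^{2-j}$. The \emph{fence policy} uses one spare message. It draws an ordered pair $(a,b)$ of distinct arms uniformly, a scale $j\ge1$ with probability $1/(j(j+1))$, and $s$ uniformly from $[0,2\eps_j]$. The spare message is sent on the \emph{fence}
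\[
\{z:\ \sigma(z)=a,\ \gap_{ab}(z)\le s\},
\]
and $\sigma(z)$ is sent elsewhere. The estimates come from the following lemma.

\begin{lem}[Few Large Deviations]\label{lem:few}
Suppose that every message lies in a single cell. The recommender can choose her estimates so that $\Delta_{ab}<4$ always holds and, for every $j\ge1$, the number of deviations of size above $\eps_j$ is at most $2K\big(\EH(2^{-j}/K)+\ln(j(j+1))\big)$.
\end{lem}

\subsection{Success}

\begin{thm}[Regret Bound of Fence Policy]\label{thm:entropy}
With $K+1$ messages, for all $T$ and all integers $J\ge1$,
\[
\Ex[\Reg(T)]\le CK^4\sum_{j=1}^J j^4\,2^{-j}\big(1+\EH(2^{-j}/K)\big)+4KT(J+1)2^{-J}.
\]
This holds for arbitrary state distributions with finite means, bounded or not, with or without a density.
\end{thm}

If $\EH(\eps)\le d\ln(B/\eps)$ for $\eps\le1$, with $d\geq1$ and $B\ge1$, then letting $J\to\infty$ bounds the regret by $CK^4d\ln(BK)$ at every horizon. This covers every class that is Lipschitz in a bounded $d$-dimensional parameter, including bounded linear payoffs with Gaussian states.

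Now fix $K$ and suppose that $\EH(\eps)\le\eps^{-p}$. For $p<1$, regret is again bounded. For $p\ge1$, taking $2^J\approx T^{1/p}$ gives $T^{1-1/p}$ up to logarithmic factors. This exponent is optimal (Remark~\ref{rem:tight} in the appendix).

The fence policy only refines the straightforward recommendation. In expectation, no user is worse off than under that recommendation with the same estimate.

The factor $K^4$ exceeds the $K^2$ of Corollary~\ref{cor:law}. A different policy closes this gap at the price of a logarithmic dependence on $T$.

\begin{thm}[Near-Optimal Dependence on Arms and Messages]\label{thm:logT}
If $K<M\le2K$, there is a policy with
\[
\Ex[\Reg(T)]\le\frac{10K^2}{M-K}\,\big(1+\EH(1/T)\big)\big(2+\log_2(KT)\big)+2.
\]
\end{thm}

\section{Concluding Remarks}\label{sec:end}

The benefit of one extra message does not depend on having two arms or a scalar parameter. In the worst case, the welfare cost of learning from deviations is the cost of learning from fully informed choices, multiplied by the number of arms and divided by the number of spare bits.

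Three gaps remain. For $M=K$, and at intermediate horizons, our bounds differ by a factor of order $\sqrt{\ln K}$. For continuous classes, we obtain either a horizon-independent bound or a near-optimal dependence on $K$, but not both at once. Finally, our policies are not computationally efficient in general. Throughout, we have kept the assumptions of \citet{KN} that payoffs are additive in the two sides' information and that the state distribution is known.

\appendix
\part*{Appendix}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:estimate}}

We use the following result of \citet{SY}; see also \citet{ABHM}.

\begin{quote}
\emph{Let $Y\subseteq\Real^K$ be convex, and let $h:Y\to[K]$ satisfy $y_{h(y)}-y_{h(y')}\ge y'_{h(y)}-y'_{h(y')}$ for all $y,y'\in Y$. Then there are numbers $(\hv_a)_{a\in h(Y)}$ such that, for every $y\in Y$, the arm $h(y)$ maximizes $\hv_a+y_a$ over $a\in h(Y)$.}
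\end{quote}

Let $Y\subseteq[0,1]^K$ be the set of means of the pieces of $\nu'$ of mass exactly $\lambda$. If $Y$ is empty, the lemma is vacuous. A convex combination of such pieces is another such piece, so $Y$ is convex. A heavier piece can be scaled down without changing its mean, so its mean is also in $Y$.

The absence of conflicts is the hypothesis of the theorem, which gives $\hv_a$ for $a\in h(Y)$. For the other arms, set $\hv_a:=\min_{b\in h(Y)}\hv_b-2$. Then $h(y)$ maximizes $\hv_a+y_a$ over all arms, for every $y\in Y$.

Let $\rho$ be as in the statement. Since $\nu$ has a density, $\hv_a+z_a>\hv_b+z_b$ for all $b\ne a$ and $\rho$-almost every $z$. Averaging shows that $a$ is the unique maximizer at $y(\rho)\in Y$. Hence $h(y(\rho))=a$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Let $U':=\int u\,d\nu'$. Since $u\le2$ on the states in $[0,1]^K$, we have $U\le U'+4m\lambda$. The user can obey $\sigma$ after every message except a conflict message. The conflict messages of a signal have total mass at most $m\lambda/2$. Therefore,
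\begin{equation}\label{eq:cost}
\max\{U,\Ex[\reg(t)]\}\le U'+5m\lambda .
\end{equation}

Let $e_1$ be the value of $e$ conditional on the use of test messages. Call a test $(b,s)$ in the cell of $a$ \emph{revealing} if $s\ge v_a-v_b$. Suppose that the states of a test message pass a revealing test. Then its mean $y$ satisfies $y_b-y_a>v_a-v_b$, so $a$ is not optimal at $y$. If the message has mass at least $\lambda$, then $h(y)=a$ by Lemma~\ref{lem:estimate}, and $h$ is wrong at $y$.

Fix $z$ in the cell of $a$, and let $b$ be the best arm at $z$. The test $(b,s)$ is revealing and is passed by $z$ when $s\in[v_a-v_b,\,z_b-z_a)$. This is a subinterval of $[-1,1]$ of length $u(z)$. A random test thus has both properties with probability at least $u(z)/(2K)$. We claim that $z$ passes some revealing test with probability at least $\tau u(z)/(8K)$.
\begin{itemize}
\item If $m<K$, its cell receives a test with probability $m/K\ge\tau\ln2\ge\tau/2$.
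\item If $m\ge K$, let $L=\lfloor\tau\rfloor\in[\tau/2,K]$. Since $Lu(z)/(2K)\le1$, the probability is at least $1-\exp(-Lu(z)/(2K))\ge Lu(z)/(4K)$.
\end{itemize}
Test messages of mass below $\lambda$ have total mass at most $m\lambda$. Integrating the claim against $\nu'$ therefore gives
\begin{equation}\label{eq:test}
e_1\ge\frac{\tau U'}{8K}-m\lambda .
\end{equation}

Suppose that $\lambda/2$ is not saturated. Then $e=e_1$ and $\lambda\le\eta\tau/(13Km)$. By \eqref{eq:test} and $\tau\le K$,
\[
U'+5m\lambda\le\frac{8Ke}{\tau}+\frac{13Km\lambda}{\tau}\le\frac{8Ke}{\tau}+\eta .
\]

Suppose that $\lambda/2$ is saturated. Any choice of one member from each recorded conflict has sum at most $\nu$, so the signals in Step~4 are feasible. Let $e_2$ be the value of $e$ conditional on the use of conflict messages. Each conflict has a member, of mass $\lambda/2$, at whose mean $h$ is wrong. Hence $e_2\ge m\lambda/4$. Since $e=(e_1+e_2)/2$, we get $m\lambda\le8e$ and $e_1+m\lambda\le e_1+4e_2\le8e$. By \eqref{eq:test},
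\[
U'+5m\lambda\le\frac{64Ke}{\tau}+40e\le\frac{104Ke}{\tau}.
\]
In both cases, \eqref{eq:cost} completes the proof. \qed

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:nospare}}

If $h$ is wrong at $y_t$, then $h(y_t)\ne b_t$, so the predictor makes a mistake. Let $e_t$ be the value of $e$ in round $t$, given the past.

For Theorem~\ref{thm:upper}, we have $\Ex[\sum_te_t]\le D$. Summing Lemma~\ref{lem:round} gives $\Ex[\Reg(T)]\le104KD/\tau+1\le105KD/\tau$.

For Theorem~\ref{thm:nospare}, merging the other messages does not change the masses or means of the special ones. A mistake thus has conditional probability at least $\gamma e_t$, and $\Ex[\sum_te_t]\le D/\gamma$. Lemma~\ref{lem:round} is applied with $\tau=\log_2(2-1/K)>1/2$. The expected regret in round $t$ is at most $2\gamma+U\le2\gamma+208Ke_t+2^{-t}$, so
\[
\Ex[\Reg(T)]\le2\gamma T+208KD/\gamma+1 .
\]
If $\gamma<1$, this equals $4\sqrt{104KTD}+1\le42\sqrt{KTD}$. If $\gamma=1$, then $T\le104KD$ and $\Reg(T)\le2T\le2\sqrt{104KTD}$. \qed

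\subsection{Proof of Lemma~\ref{lem:signal}}

Let $S$ be the message and $a_b(S)$ the choice of type $b$. Write $H$ and $I$ for entropy and mutual information in nats, and $\psi$ for the binary entropy function. By Fano's inequality,
\begin{equation}\label{eq:fano}
H(A\mid S)\le\psi(p_0)+p_0\ln K .
\end{equation}

\paragraph*{Part (i)}
Let $W_b:=\Ind\{b=A\text{ or }\omega_b=1\}$. Arm $b$ is best for type $b$ exactly when $W_b=1$. So $\Ind\{a_b(S)=b\}$ estimates $W_b$ with an error probability $p_b'\le p_b$. Let $p'$ be the average of the $p_b'$. By Fano's inequality and the concavity of $\psi$,
\[
\ln K+(K-1)\ln2=H(A,W)\le\ln M+H(A\mid S)+K\psi(p').
\]
Use \eqref{eq:fano} and $M\le K(3/2)^{K-1}$, and divide by $K$. This gives
\[
\tfrac12\ln\tfrac43\le\psi(p_0)+p_0+\psi(p').
\]
The right side tends to $0$ with $p_0+p'$. Hence $p_0+p'$ is at least a universal constant.

\paragraph*{Part (ii)}
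Let $q_b:=\Prob[\omega_b=1\mid S]$ and $G:=\{b:q_b\ge0.6\}$. We first show that
\begin{equation}\label{eq:count}
N\le\Ex|G|+600\,p_0 .
\end{equation}
Put $\bar y:=100\,\Ex[z\mid S]$ and $\alpha:=\Prob[A\ne a_0(S)\mid S]$. If $a_b(S)\ne a_0(S)$, then $a_b(S)=b$ and $\bar y_b+4\ge\max_a\bar y_a$. Consider such a $b$.
\begin{itemize}
\item Suppose that $\alpha\le1/120$. We have $\bar y_{a_0(S)}\ge99(1-\alpha)$. Also, $100z_b\le88+10\omega_b+12\cdot\Ind\{A=b\}$, so $\bar y_b\le88+10q_b+12\alpha$. Hence $10q_b\ge7-111\alpha>6$, and $b\in G$.
\item Suppose that $\alpha>1/120$ and $b\ne K$. We have $\bar y_K\ge87$ and $100z_b\le1+99(\omega_b+\Ind\{A=b\})$. Hence $q_b+\Prob[A=b\mid S]\ge82/99>0.8$. Either $b\in G$, or $b$ is one of at most four arms with $\Prob[A=b\mid S]>0.2$.
\end{itemize}
Allowing for $b=K$, at most $|G|+5\cdot\Ind\{\alpha>1/120\}$ types differ from type $0$. Since $\Ex\alpha=p_0$, Markov's inequality gives \eqref{eq:count}.

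By Pinsker's inequality and the independence of the bits,
\[
\Ex|G|\le100\sum_b\Ex\big(q_b-\tfrac12\big)^2\le50\sum_bI(\omega_b;S)\le50\,I(\omega;S).
\]
Since $\omega$ is independent of $A$,
\[
I(\omega;S)\le I(\omega;S\mid A)\le H(S\mid A)=H(S)-\ln K+H(A\mid S).
\]
We also have $\psi(p)\le p+p\ln(1/p)\le p(1+\ln K)+1/K$. With \eqref{eq:fano}, this gives
\[
I(\omega;S)\le\tau+p_0(1+2\ln K)+1/K .
\]
If $M>K$, then $1/K\le\tau$. If $p_0\ge1/(20K)$, then $1/K\le20p_0$. In either case, (ii) follows.

It remains to consider $M=K$ and $p_0<1/(20K)$. Type $0$ must choose every arm after some message, since otherwise $p_0\ge1/K$. So $a_0$ is a bijection from messages to arms. For each message $s$, the symmetric difference of $\{S=s\}$ and $\{A=a_0(s)\}$ has probability at most $p_0$. Therefore,
\[
q_b\le\frac{1/(2K)+p_0}{1/K-p_0}<\frac{0.55}{0.95}<0.6 .
\]
Thus $G$ is empty, and \eqref{eq:count} gives (ii). \qed

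\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\kappa:=c_0/(4C_1)$, and fix an integer $n\ge1/\kappa$. Contexts are pairs $(\ell,i)\in[D]\times[n]$, drawn independently and uniformly. We call $\ell$ the \emph{block}. In every context, the state follows \eqref{eq:hard}.

A function in $\EF$ is specified by giving each block either no \emph{exception} or one exception $(i,b)\in[n]\times[K]$. In the latter case, users in context $(\ell,i)$ have type $b$. All other users have type $0$. The mistake bound is at most $D$. Indeed, the predictor can answer as type $0$ until it errs in a block, and that error identifies the block's exception.

Draw $f$ at random. Independently across blocks, there is no exception with probability $1/2$, and otherwise the exception is uniform. Fix any policy. We count only the first
\[
T':=\min\{T,\lfloor\kappa nKD/\tau\rfloor\}
\]
rounds, with $T'=T$ if $\tau=0$. Since $\tau\le K$, we have $\kappa nKD/\tau\ge1$, and so $T'\ge\min\{T,\kappa nKD/(2\tau)\}$.

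Fix a block $\ell$ and condition on the other blocks' exceptions. Let $Q_0$ be the expected number of wrong choices in block $\ell$ when it has no exception; call this the \emph{null run}. Let $\bar Q$ be the same quantity averaged over the $nK$ exceptions. Couple all these runs by using the same contexts, states and random seeds.

In the null run, say that $(i,b)$ is \emph{exposed} in round $t$ if $x_t=(\ell,i)$ and type $b$ would respond to the message differently from type $0$. The run with exception $(i,b)$ uses the same signals as the null run up to and including the first such round. Let $Z$ be the expected number of pairs exposed by round $T'$. By Lemma~\ref{lem:signal}(ii),
\begin{equation}\label{eq:exposed}
Z\le C_1\,(\tau T'/D+Q_0\ln K).
\end{equation}

Let $p_{b,t}$ be the value of $p_b$ for the signal in round $t$ of the null run. Let $Z_{t,i}$ be the number of pairs $(i,b)$ exposed before round $t$. By the coupling and $p_{b,t}\le1$,
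\[
nK\bar Q\ge\sum_{t\le T'}\sum_{i\le n}\Ex\Big[\Ind\{x_t=(\ell,i)\}\Big(\sum_{b=1}^Kp_{b,t}-Z_{t,i}\Big)\Big]
\ge\frac{Kc_0T'}{D}-KQ_0-\frac{T'Z}{nD}.
\]
The second inequality uses Lemma~\ref{lem:signal}(i) and the independence of $x_t$ from the past. Therefore,
\[
Q_0+\bar Q\ge\frac{T'}{nD}\Big(c_0-\frac{Z}{nK}\Big).
\]
If $Q_0\le\kappa nK/\ln K$, then \eqref{eq:exposed} gives $Z\le c_0nK/2$. In all cases, then,
\[
Q_0+\bar Q\ge\min\Big\{\frac{\kappa nK}{\ln K},\ \frac{c_0T'}{2nD}\Big\}.
\]
Each wrong choice costs at least $1/100$. Averaging over $f$ and summing over blocks gives
\begin{equation}\label{eq:lowern}
\Ex[\Reg(T)]\ge c\,\min\Big\{\frac{nKD}{\ln K},\ \frac Tn,\ \frac{KD}{\tau}\Big\}.
\end{equation}
The choice $n=\max\big\{\lceil1/\kappa\rceil,\ \lceil\sqrt{T\ln K/(KD)}\,\rceil\big\}$ proves the theorem. \qed

\begin{remark}[Tightness in Terms of Entropy]\label{rem:tight}
Let $M>K$, and take $n=\max\{\lceil1/\kappa\rceil,\lceil(\ln K)/\tau\rceil\}$ instead. Since $\tau\ge1/K$, we have $\ln|\EF|=D\ln(nK+1)=O(D\ln K)$. For $T\ge nKD/\tau$, \eqref{eq:lowern} gives regret at least $cKD/\tau$. Hence Theorem~\ref{thm:logT} is tight up to logarithmic factors.

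Next, fix $K$, $M=K+1$ and $n=\lceil1/\kappa\rceil$. Multiply states and payoffs by $\beta=T^{-1/p}$, and take $D=\lfloor T/\ln(nK+1)\rfloor$ with $T$ large. Then $\EH(\eps)=0$ for $\eps\ge\beta$, and $\EH(\eps)\le T\le\eps^{-p}$ for $\eps<\beta$. The scaled version of \eqref{eq:lowern} gives regret $\Omega(\beta T)=\Omega(T^{1-1/p})$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:few}}

Let $\delta_j:=2^{-j}/K$, and let $G_j$ be a smallest $\delta_j$-net. Give each pair $(j,g)$ with $g\in G_j$ the initial weight $1/(j(j+1)|G_j|)$. The total weight is $1$. Fix $g^j\in G_j$ within $\delta_j$ of the true $f$. The updates below never lower the weight of $(j,g^j)$, so the total weight stays positive.

In a round with context $x$, let $w$ denote the current weights. For distinct arms $a,b$ and $s\in\Real$, define
\begin{align*}
\Up_{ab}(s)&:=\{(j,g):\ g_b(x)-g_a(x)>s+3K\delta_j\},\\
\Down_{ab}(s)&:=\{(j,g):\ g_b(x)-g_a(x)\le s-3\delta_j\}.
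\end{align*}
The function $s\mapsto w(\Up_{ab}(s))-Kw(\Down_{ab}(s))$ is nonincreasing and right-continuous. It is positive for $s<-5/2$ and nonpositive for $s\ge1$. Let $L_{ab}\ge-5/2$ be the smallest $s$ at which it is nonpositive.

We claim that some $\hv$ satisfies $\hv_b-\hv_a\ge L_{ab}$ for all $a\ne b$. Such a system of difference constraints is feasible unless $L$ has a positive sum around a simple directed cycle. Suppose that it does. Choose numbers $s_{ab}<L_{ab}$ on the edges of the cycle with sum zero. For every $(j,g)$, the terms $g_b(x)-g_a(x)-s_{ab}$ also sum to zero around the cycle. If one term exceeds $3K\delta_j$, another is at most $-3\delta_j$, because there are at most $K$ terms. So the set $\Up$ of each edge is covered by the sets $\Down$ of the other edges. For the edge with the heaviest set $\Down$, we get $w(\Up_{ab}(s_{ab}))\le Kw(\Down_{ab}(s_{ab}))$. This contradicts $s_{ab}<L_{ab}$ and proves the claim.

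Use this $\hv$ as the estimate. Then $\Delta_{ab}\le1+5/2<4$. After a deviation from $a$ to $b$, put $s=\hv_b-\hv_a$. Multiply the weights in $\Up_{ab}(s)$ by $1+1/K$, and set those in $\Down_{ab}(s)$ to zero. The total weight does not increase, because $s\ge L_{ab}$. Moreover,
\[
g^j_b(x)-g^j_a(x)-s\ge\Delta_{ab}-2\delta_j,\qquad\Delta_{ab}\ge0 .
\]
So $(j,g^j)$ is never in $\Down_{ab}(s)$. It is in $\Up_{ab}(s)$ whenever $\Delta_{ab}>\eps_j=4K\delta_j$. Its weight never exceeds $1$, and $\ln(1+1/K)\ge1/(2K)$. The bound follows. \qed

\subsection{Proof of Theorem~\ref{thm:entropy}}

Fix a round and its estimate. Let $\pi_a$ be the probability of the cell of $a$, and let
\begin{equation}\label{eq:Rab}
R_{ab}:=\int_{\sigma(z)=a}\big(\Delta_{ab}-\gap_{ab}(z)\big)^+d\nu(z).
\end{equation}
Then $R_{aa}=0$ and $\Ex[\reg(t)]\le U\le\sum_{a,b}R_{ab}$. If $R_{ab}>0$, define $j(a,b)\ge1$ by $\eps_{j(a,b)}<\Delta_{ab}\le2\eps_{j(a,b)}$. Let $P_{a,j}$ be the probability of a deviation from $a$ of size above $\eps_j$.

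Fix $a$ with $\sum_bR_{ab}>0$. Choose $b$ to maximize $j(a,b)R_{ab}$, and put $j=j(a,b)$. Then
\begin{equation}\label{eq:select}
\sum_{b'}R_{ab'}\le KjR_{ab}.
\end{equation}
Let $E_s$ be the fence for $(a,b,s)$, and let $F(s):=\nu(E_s)$. Then $R_{ab}=\int_0^{\Delta_{ab}}F$. Call $s\in(0,\Delta_{ab})$ \emph{good} if $\int_0^sF>jR_{ab}/(j+1)$. The integral of $F$ over the good values is $R_{ab}/(j+1)$.

Let $s$ be good, and let $b'$ be the user's choice after the message $E_s$. Since he could have chosen $b$,
\[
R_{ab'}\ge\int_{E_s}(\Delta_{ab'}-\gap_{ab'})\,d\nu\ge\int_{E_s}(\Delta_{ab}-\gap_{ab})\,d\nu
\ge\int_{E_s}(s-\gap_{ab})\,d\nu=\int_0^sF>\frac{jR_{ab}}{j+1}.
\]
Hence $b'\ne a$. The choice of $b$ then forces $j(a,b')<j+1$, so $\Delta_{ab'}>\eps_j$. By the distribution of the fence,
\[
P_{a,j}\ge\frac1{K^2}\cdot\frac1{j(j+1)}\cdot\frac1{2\eps_j}\cdot\frac{R_{ab}}{j+1}.
\]
If $j\le J$, this and \eqref{eq:select} give $\sum_{b'}R_{ab'}\le2K^3j^2(j+1)^2\eps_jP_{a,j}$. If $j>J$, then $R_{ab}\le2\eps_j\pi_a$ and \eqref{eq:select} give $\sum_{b'}R_{ab'}\le4K(J+1)2^{-J}\pi_a$. Summing over $a$,
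\[
U\le2K^3\sum_{j=1}^Jj^2(j+1)^2\eps_j\sum_aP_{a,j}+4K(J+1)2^{-J}.
\]
Sum over rounds, take expectations, and apply Lemma~\ref{lem:few}. The terms $\ln(j(j+1))$ contribute a convergent series, which is absorbed in $C$. Neither this proof nor that of Lemma~\ref{lem:few} uses a density or a bound on the state, provided that $\sigma$ breaks ties by a fixed rule. \qed

\subsection{Proof of Theorem~\ref{thm:logT}}

\paragraph*{Estimates}
Keep weights on a smallest $(1/T)$-net, initially uniform with sum $1$. Let $\hv$ be the weighted mean of the vectors $g(x_t)$. Every message will lie in a single cell. If the message lies in the cell of $a$ and the user picks $b$, multiply the weight of $g$ by $1+d_g/4$, where
\[
d_g:=g_b(x_t)-g_a(x_t)-(\hv_b-\hv_a)\in[-2,2].
\]
The $d_g$ have weighted mean zero, so the total weight remains $1$.

Let $\Delta_t:=\Delta_{ab}\in[0,2]$. The net element closest to $f$ has $d_g\ge\Delta_t-2/T$. Hence $\ln(1+d_g/4)\ge\ln(1+\Delta_t/4)-1/T\ge\Delta_t/5-1/T$. Its weight never exceeds $1$, so
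\begin{equation}\label{eq:sumdelta}
\sum_t\Delta_t\le5\big(1+\EH(1/T)\big).
\end{equation}

\paragraph*{Signals}
Let $m=M-K$ and $n=1+\lceil\log_2(KT)\rceil$. Choose $m$ cells uniformly. For each chosen cell $a$, draw $b\ne a$ uniformly and $q$ uniformly from $\{1,1/2,\dots,2^{1-n}\}$. Send a spare message on the fraction $q$ of the cell with the smallest values of $\gap_{ab}$. Send $\sigma(z)$ elsewhere.

\paragraph*{Analysis}
Fix $(a,b)$ with $\pi_a>0$, and recall \eqref{eq:Rab}. Let $q^*$ be the fraction of the cell on which $\gap_{ab}<\Delta_{ab}$. If $q^*<1/(KT)$, then $R_{ab}\le2\pi_a/(KT)$. Otherwise, one possible value of $q$ lies in $(q^*/2,q^*]$. Its message $E$ contains the better half of the states that contribute to $R_{ab}$. If the user picks $b'$ after $E$, then
\[
\nu(E)\,\Delta_{ab'}\ge\int_E(\Delta_{ab'}-\gap_{ab'})\,d\nu\ge\int_E(\Delta_{ab}-\gap_{ab})\,d\nu\ge R_{ab}/2 .
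\]
Each triple $(a,b,q)$ is used with probability at least $m/(K^2n)$, and $\Delta_t\ge0$ after every message. Conditional on the past, we thus have
\[
\Ex[\Delta_t]\ge\frac{m}{K^2n}\sum_{a\ne b}\Big(\frac{R_{ab}}2-\frac{\pi_a}{KT}\Big)\ge\frac{m}{2K^2n}\Big(U-\frac2T\Big).
\]
Summing over rounds and using \eqref{eq:sumdelta} and $n\le2+\log_2(KT)$ completes the proof. \qed

\end{document}
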